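\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,a4wide,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\FS}{\mathrm{FS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\title{Quantization of real-analytic Mabuchi geodesics\\ by contour deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Deleporte and Zelditch that
  Bergman geodesics approximate Mabuchi geodesics with real-analytic
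  initial data, for short times. We obtain the same rates, and the same
  description of the integral kernels up to exponentially small errors,
  with an explicit phase.

  The proof uses no microlocal analysis. Stokes' formula and
  H\"ormander's estimate show that the velocity of the quantized Mabuchi
  geodesic is constant up to a bounded operator, in every nearby weighted
  norm. Both results then follow from Gr\"onwall's lemma.
\end{abstract}

\section{Setting and main results}

\subsection{The initial value problem}

Let $(M,J,\omega_0)$ be a compact K\"ahler manifold of complex dimension
$d$, and let $\mathcal H$ be the space of potentials $\phi$ such that
$\omega_\phi=\omega_0+i\partial\dbar\phi>0$. The Mabuchi metric
\cite{Mab,Sem,Don} gives a tangent vector $v$ at $\phi$ the squared length
$\int_Mv^2\omega_\phi^d$. Writing
$\omega_\phi=i\sum m_{j\bar l}\,\dd x_j\wedge\dd\bar x_l$ in a chart, and
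$(m^{j\bar l})$ for the inverse matrix, its geodesics are the solutions of
\begin{equation}\label{eq:geod}
  \ddot\phi=\sum_{j,l}m^{j\bar l}\,\partial_j\dot\phi\,\dbar_l\dot\phi .
\end{equation}
Throughout the article, $\omega_0$ and $\dot\phi_0:M\to\R$ are
real-analytic, and $\phi(t)$ is the solution of \eqref{eq:geod} with
initial value $(0,\dot\phi_0)$ given by the Cauchy--Kovalevskaya theorem.
It is defined for small $|t|$ and is real-analytic in $(t,x)$.

When $M$ is polarised, $\mathcal H$ is approximated by finite-dimensional
symmetric spaces. For geodesics with prescribed endpoints, this
approximation was studied by Phong and Sturm \cite{PS}, Berndtsson
\cite{Ber}, and Chen and Sun \cite{CS}. Rubinstein and Zelditch \cite{RZ}
conjectured that it also solves the initial value problem for as long as a
solution exists, and treated smooth torus-invariant solutions. Deleporte
and Zelditch \cite{DZ} settled the case of real-analytic data and short
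times. Our purpose is to give an elementary proof of their two main
theorems.

\subsection{Bergman geodesics and their kernels}

Let $(L,h_0)$ be a Hermitian holomorphic line bundle with curvature
$-i\omega_0$. We write sections in local holomorphic frames. The squared
norm of such a frame is $e^{-\psi_0}$, where
$i\partial\dbar\psi_0=\omega_0$. For $\chi\in\mathcal H$ and sections $w,u$
of $L^{\otimes k}$, set
\[
  \langle w,u\rangle_\chi=\int_M\overline w\,u\,e^{-k(\psi_0+\chi)}\,\omega_\chi^d .
\]
The restriction of this product to $E_k=H^0(M,L^{\otimes k})$ is denoted
$\Hilb_k(\chi)$. It belongs to the space $\mathcal B_k$ of all scalar
products on $E_k$. A tangent vector at $G\in\mathcal B_k$ is a
$G$-self-adjoint operator $B$; its squared length is $\tr(B^2)$, and it
generates the geodesic $t\mapsto G(\cdot,e^{tB}\cdot)$. In the other
direction, if $(s_j)$ is a $G$-orthonormal basis,
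\begin{equation}\label{eq:FS}
  \FS_k(G)(x)=\frac1k\log\Big(k^{-d}\sum_j|s_j(x)|_{h_0}^2\Big)
  =\frac1k\log\Big(k^{-d}\sup_{u\neq0}\frac{|u(x)|_{h_0}^2}{G(u,u)}\Big).
\end{equation}

We compare the curve $c_k(t)=\Hilb_k(\phi(t))$ with the geodesic
$\gamma_k(t)$ of $\mathcal B_k$ which has the same position and velocity at
$t=0$.

\begin{theorem}\label{thr:dist}
  There exist $t_0,C,k_0>0$ such that, for $|t|\leq t_0$ and $k\geq k_0$,
  \begin{equation}\label{eq:compare}
    e^{-C|t|}c_k(t)\leq\gamma_k(t)\leq e^{C|t|}c_k(t)
  \end{equation}
  as quadratic forms, and
  \begin{equation}\label{eq:dist}
    \dist_{\mathcal B_k}(c_k(t),\gamma_k(t))\leq Ck^{\frac d2},
    \qquad
    \dist_{\mathcal H}(\phi(t),\FS_k(\gamma_k(t)))\leq Ck^{-1}.
  \end{equation}
\end{theorem}

The estimates \eqref{eq:dist} are Theorem 1 of \cite{DZ}. To state the
second result, let $\psi_t=\psi_0+\phi(t)$, and let $\psi_t(x,\bar y)$ be
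its extension to a neighbourhood of the diagonal, holomorphic in $x$ and
antiholomorphic in $y$. Then
\begin{equation}\label{eq:phase}
  \Phi(t,x,y)=\exp\psi_{-t}(x,\bar y)
\end{equation}
is a non-vanishing holomorphic section of $L\boxtimes\overline L$ near the
diagonal of $M\times\overline M$, and it is analytic in $t$. For a function
$a$ on a small neighbourhood $V$ of the diagonal, set
\[
  I_{k,t}(a)(w,u)=k^d\int_V\Phi(t,x,y)^k\,a(x,y)\,\overline{w(x)}\,u(y)\,
  e^{-k\psi_0(x)-k\psi_0(y)}\,\omega_0^d(\dd x)\,\omega_0^d(\dd y).
\]

\begin{theorem}\label{thr:kernel}
  There exist $t_0,C,c>0$, an open neighbourhood $V$ of the diagonal in
  $M\times\overline M$, and holomorphic functions $a_k(t),b_k(t)$ on $V$,
  bounded uniformly in $k\geq1$ and $|t|\leq t_0$, such that for all
  $w,u\in E_k$,
  \begin{align*}
    \big|\langle w,u\rangle_{c_k(t)}-I_{k,t}(a_k(t))(w,u)\big|
    &\leq Ce^{-ck}\|w\|_{c_k(t)}\|u\|_{c_k(t)},\\
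    \big|\langle w,u\rangle_{\gamma_k(t)}-I_{k,t}(b_k(t))(w,u)\big|
    &\leq Ce^{-ck}\|w\|_{c_k(t)}\|u\|_{c_k(t)}.
  \end{align*}
\end{theorem}

This is Theorem 2 of \cite{DZ}, together with the formula \eqref{eq:phase}
for the phase.

\subsection{Techniques and earlier work}

The proof in \cite{DZ} starts from the asymptotics of the analytic Bergman
kernel and the calculus of analytic symbols \cite{RSV,Del}. It builds a
calculus of Fourier Integral Operators attached to complex Lagrangians,
which is developed further in \cite{DLF}, and deduces \eqref{eq:dist} from
the structure of the kernels. We use none of these tools. In exchange, we
do not expand $a_k$ and $b_k$ in powers of $k^{-1}$; such expansions are
obtained in the course of \cite{DZ}, but are not part of either theorem.

Our argument concerns the velocity of $c_k$. Write $H_t=c_k(t)$, and define
an $H_t$-self-adjoint operator $A_t$ on $E_k$ by
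\begin{equation}\label{eq:At}
  \partial_tH_t(w,u)=-H_t(w,A_tu),\qquad\text{so that}\qquad
  \gamma_k(t)=H_0(\cdot,e^{-tA_0}\cdot).
\end{equation}
Although $A_t$ is of size $k$, we show that $A_t-A_0$ is bounded for the
norm $\|\cdot\|_\chi$, for every small weight $\chi$
(Proposition~\ref{prop:key}). To do so, we view $H_t(w,u)$ as the integral
of a closed form over the diagonal of $M\times\overline M$, and move the
diagonal to a contour adapted to $\chi$. This exhibits $A_t$ as an oblique
projection onto $E_k$ of a first-order differential operator $Q$. By the
geodesic equation, $Q$ does not depend on $t$. By H\"ormander's estimate,
$Q$ maps $E_k$ to itself up to a bounded error, so the choice of projection
hardly matters. Theorem~\ref{thr:dist} follows by taking $\chi=\phi(t)$,
and Theorem~\ref{thr:kernel} by adapting the weight to each pair of points.

Several ingredients are borrowed. Changing the weight of a space of
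holomorphic functions by moving a contour is a method of Sj\"ostrand
\cite{Sjo}; see also \cite{MS}. Our contours are the graphs of the gradient
maps of the complex Legendre duality of Berndtsson, Cordero-Erausquin,
Klartag and Rubinstein \cite{BCKR}, which builds on work of Lempert
\cite{Lem} and on Calabi's diastasis \cite{Cal}. The geometric parts of
Lemmas~\ref{lem:contour} and~\ref{lem:legendre} are variants of their
Sections 5 and 6. The conservation law in Lemma~\ref{lem:contour} expresses
the description of geodesics as complex Hamiltonian flows, due to Semmes
\cite{Sem} and Donaldson \cite{Don}. The operator $Q$ is that of Kostant
and Souriau, and on the undeformed contour the second identity of
Lemma~\ref{lem:stokes} is Tuynman's formula \cite{Tuy}. H\"ormander's
estimate was used to control the variation of $L^2$ norms along geodesics
in \cite{Ber}. To our knowledge, the combination of these ideas in
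Section~\ref{sec:contour} is new.

Section~\ref{sec:prelim} fixes notation and recalls the classical estimates
that we quote. Section~\ref{sec:contour} proves the bound on the velocity,
and Section~\ref{sec:approx} deduces the two theorems.

\section{Polarisation and weighted estimates}\label{sec:prelim}

\subsection{The polarised geodesic equation}

Let $U=\{(x,y)\in M\times\overline M:\dist(x,y)<\rho\}$, where $\rho$ is
smaller than the injectivity radius. We take $\rho$ and $|t|$ so small that
$\psi_t(x,\bar y)$ is defined near $\overline U$, in each frame of a finite
atlas, and that the matrix $(\partial_{x_j}\partial_{\bar y_l}\psi_t)$ is
invertible there. For $(x,y)\in U$ we use the same chart and frame at $x$
and at $y$. One has $\overline{\psi_t(x,\bar y)}=\psi_t(y,\bar x)$.

A change of frame multiplies sections of $L^{\otimes k}$ by $e^{kq}$, with
$q$ holomorphic, and adds $q(x)+\overline{q(y)}$ to $\psi_t(x,\bar y)$.
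Hence the function, the $2$-form and the vector field given by
\[
  f_t=\partial_t\psi_t(x,\bar y),\qquad
  \sigma_t=i\sum_{j,l}\partial_{x_j}\partial_{\bar y_l}\psi_t\;
  \dd x_j\wedge\dd\bar y_l=-i\,\dd(\partial_x\psi_t),
\]
\begin{equation}\label{eq:Xi}
  \Xi_t=\sum_j\Xi_t^j\partial_{x_j},\qquad
  \sum_j\Xi_t^j\,\partial_{x_j}\partial_{\bar y_l}\psi_t=\partial_{\bar y_l}f_t,
\end{equation}
are globally defined and holomorphic on $U$. On the diagonal, $f_t$ and
$\sigma_t$ restrict to $\dot\phi(t)$ and $\omega_{\phi(t)}$. Equation
\eqref{eq:geod} says that
\begin{equation}\label{eq:polar-geod}
  \partial_tf_t=\Xi_tf_t
\end{equation}
on the diagonal. Both sides are holomorphic, so \eqref{eq:polar-geod} holds
on $U$.

We also use the function
\[
  D_t(x,y)=\psi_0(x)+\psi_0(y)-2\re\psi_t(x,\bar y),
\]
which is real, symmetric and globally defined on $U$. At $t=0$ it is
Calabi's diastasis, and it vanishes on the diagonal together with its
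differential.

\subsection{Classical $L^2$ estimates}

\begin{defn}
  A \emph{weight} is a function $\chi\in C^\infty(M,\R)$. A time $t$ is
  \emph{$\epsilon$-small} if $|t|\leq\epsilon$, and a weight $\chi$ is
  \emph{$\epsilon$-small} if $\|\chi\|_{C^4}\leq\epsilon$.
\end{defn}

The number $\epsilon>0$ will be decreased finitely many times, and is fixed
from the end of Section~\ref{sec:contour} on. Constants $C$ never depend on
$k$, $t$ or the weight. In Sections~\ref{sec:prelim} and~\ref{sec:contour}
they do not depend on $\epsilon$ either.

Given an $\epsilon$-small weight $\chi$, let $\Pi$ be the orthogonal
projector onto $E_k$ for $\langle\cdot,\cdot\rangle_\chi$, and let $\nabla$
be the $(1,0)$ part of the Chern connection:
\[
  \nabla_js=\partial_js-k\,\partial_j(\psi_0+\chi)\,s .
\]
Forms are measured with $\omega_\chi$.

\begin{prop}\label{prop:classical}
  There exist $C,k_0$ such that, for every $\epsilon$-small weight $\chi$,
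  every $k\geq k_0$, every smooth section $s$ of $L^{\otimes k}$ and every
  $u\in E_k$,
  \begin{align}
    \|s-\Pi s\|_\chi&\leq Ck^{-\frac12}\|\dbar s\|_\chi,\label{eq:hormander}\\
    \|\nabla s\|_\chi^2&=\|\dbar s\|_\chi^2+kd\,\|s\|_\chi^2,\label{eq:bochner}\\
    |u(x)|^2&\leq Ck^de^{k(\psi_0+\chi)(x)}\|u\|_\chi^2 .\label{eq:submean}
  \end{align}
\end{prop}
\begin{proof}
  H\"ormander's estimate \cite[Chapter VIII]{Dem} gives
  $\|s-\Pi s\|_\chi^2\leq\lambda^{-1}\|\dbar s\|_\chi^2$ whenever
  $k\omega_\chi+\mathrm{Ric}(\omega_\chi)\geq\lambda\omega_\chi$ with
  $\lambda>0$. For $k\geq k_0$ one can take $\lambda=k/2$. The
  Bochner--Kodaira identity \eqref{eq:bochner} follows from
  $[\nabla_j,\dbar_l]=k\,\partial_j\dbar_l(\psi_0+\chi)$ by integration by
  parts. For \eqref{eq:submean}, choose a frame in which $\psi_0+\chi$
  vanishes to second order at $x$, and apply the mean value inequality to
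  $|u|^2$ on a ball of radius comparable to $k^{-1/2}$.
\end{proof}

From now on $k\geq k_0$, unless otherwise stated. The next result is needed
only for the statements about $\FS_k$.

\begin{prop}[\cite{Tian,Zel}; see {\cite[Theorem 4.1.1]{MM}} for
  uniformity]\label{prop:tian}
  Let $\chi$ range over a $C^\infty$-compact set of K\"ahler potentials,
  and let $(s_j)$ be orthonormal for $\Hilb_k(\chi)$. Then
  $k^{-d}\sum_j|s_j|^2e^{-k(\psi_0+\chi)}$ tends to a positive constant,
  uniformly on $M$ and in $\chi$. In particular,
  $\sup_M|\FS_k(c_k(t))-\phi(t)|\leq Ck^{-1}$ for small $|t|$ and large
  $k$.
\end{prop}

\section{Deformation of the contour}\label{sec:contour}

In this section $t$ and $\chi$ are $\epsilon$-small, and we write
$\psi=\psi_0+\chi$. We first construct the contour. This is the only place
where the geodesic equation is used.

\begin{lem}\label{lem:contour}
  If $\rho$ and $\epsilon$ are small enough, then for every $x\in M$ there
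  is a unique $y=\kappa_{t,\chi}(x)$ such that $(x,y)\in U$ and
  \begin{equation}\label{eq:contour}
    \partial_x\psi_t(x,\bar y)=\partial\psi(x),
    \qquad\text{or equivalently}\qquad
    \dd_xD_t(x,y)+\dd\chi(x)=0.
  \end{equation}
  The map $\kappa=\kappa_{t,\chi}$ is a diffeomorphism of $M$, at distance
  $O(|t|+\|\chi\|_{C^4})$ from the identity in $C^3$. Moreover, with
  $\Gamma(x)=(x,\kappa(x))$,
  \begin{enumerate}
  \item $\Gamma^*\sigma_t=\omega_\chi$;
  \item the function $g=f_t\circ\Gamma$ and the $(1,0)$ vector field
    $X=\Xi_t\circ\Gamma$ on $M$ do not depend on $t$, are bounded in $C^1$
    uniformly in $\chi$, and satisfy
    \begin{equation}\label{eq:hamilton}
      \dbar_ng=\sum_jX^j\,\partial_j\dbar_n\psi\qquad(1\leq n\leq d).
    \end{equation}
  \end{enumerate}
\end{lem}
\begin{proof}
  The map $y\mapsto\dd_xD_0(x,y)$ vanishes at $y=x$, where its differential
  is invertible because $\omega_0$ is non-degenerate. By the implicit
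  function theorem and compactness, for small $t$ and small
  $\xi\in T_x^*M$ the equation $\dd_xD_t(x,y)+\xi=0$ has a unique solution
  $y=Y(t,x,\xi)$ with $(x,y)\in U$. The map $Y$ is smooth and
  $Y(0,x,0)=x$. Thus $\kappa(x)=Y(t,x,\dd\chi(x))$ is as close to the
  identity as claimed, hence is a diffeomorphism. The $C^1$ bounds on $g$
  and $X$ follow. By \eqref{eq:contour},
  \[
    \Gamma^*\sigma_t=-i\,\dd(\Gamma^*\partial_x\psi_t)=-i\,\dd\partial\psi=\omega_\chi .
  \]

  Now differentiate the identity
  $\partial_{x_j}\psi_t(x,\overline{\kappa(x)})=\partial_j\psi(x)$, first
  with respect to $t$ and then with respect to $\bar x_n$:
  \[
    \sum_l\partial_{x_j}\partial_{\bar y_l}\psi_t\;\partial_t\bar\kappa_l=-\partial_{x_j}f_t,
    \qquad
    \sum_l\partial_{x_j}\partial_{\bar y_l}\psi_t\;\dbar_n\bar\kappa_l=\partial_j\dbar_n\psi .
  \]
  Multiply by $\Xi_t^j$, sum over $j$, and use \eqref{eq:Xi}. The second
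  identity becomes \eqref{eq:hamilton}. The first one gives
  \[
    \partial_tg=\partial_tf_t+\sum_l\partial_{\bar y_l}f_t\;\partial_t\bar\kappa_l
    =\partial_tf_t-\Xi_tf_t,
  \]
  which is zero by \eqref{eq:polar-geod}. Since \eqref{eq:hamilton}
  determines $X$ from $g$, the field $X$ is independent of $t$ as well.
\end{proof}

We define two linear maps from $E_k$ to the smooth sections of
$L^{\otimes k}$:
\begin{equation}\label{eq:WQ}
  Ww(x)=w(y)\,e^{k\psi(x)-k\psi_t(y,\bar x)}\Big|_{y=\kappa(x)},
  \qquad\qquad Qu=kgu+\nabla_Xu .
\end{equation}
Both formulas are compatible with changes of frame. The map $W=W_{t,\chi}$
is injective, since $\kappa$ is onto. The map $Q$ depends on $\chi$ but not
on $t$.

\begin{lem}\label{lem:stokes}
  For all $w,u\in E_k$,
  \[
    H_t(w,u)=\langle Ww,u\rangle_\chi,\qquad\qquad
    H_t(w,A_tu)=\langle Ww,Qu\rangle_\chi .
  \]
\end{lem}
\begin{proof}
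  The function $F(x,y)=u(x)\overline{w(y)}e^{-k\psi_t(x,\bar y)}$ is
  globally defined and holomorphic on $U$, and
  $H_t(w,u)=\int_{\rm diag}F\sigma_t^d$. With
  $\Delta=\sum m^{j\bar l}\partial_j\dbar_l$ the Laplacian of
  $\omega_{\phi(t)}$, one has
  $\partial_t\omega_{\phi(t)}^d=(\Delta\dot\phi)\,\omega_{\phi(t)}^d$.
  Differentiating in $t$ and integrating by parts,
  \[
    H_t(w,A_tu)=\int_M(k\dot\phi-\Delta\dot\phi)\,F(x,x)\,\omega_{\phi(t)}^d
    =\int_{\rm diag}(kf_tF+\Xi_tF)\,\sigma_t^d .
  \]
  The forms $F\sigma_t^d$ and $(kf_tF+\Xi_tF)\sigma_t^d$ are holomorphic of
  top degree on $U$, hence closed. The diagonal is homotopic to $\Gamma$ in
  $U$, along the shortest paths from $x$ to $\kappa(x)$. By Stokes'
  formula, both integrals may therefore be taken over $\Gamma$. There,
  $\Gamma^*\sigma_t^d=\omega_\chi^d$, and \eqref{eq:contour} gives
  \[
    F\circ\Gamma=\overline{Ww}\;u\;e^{-k\psi},\qquad
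    (\Xi_tF)\circ\Gamma=\overline{Ww}\;(\nabla_Xu)\;e^{-k\psi}.\qedhere
  \]
\end{proof}

The sections $Ww$ are not holomorphic, but they are close enough to $E_k$
to compute the norm $\|\cdot\|_\chi$ by duality.

\begin{lem}\label{lem:duality}
  If $\epsilon$ is small enough, then for every $u\in E_k$,
  \[
    \tfrac12\|u\|_\chi\leq\sup_{w\in E_k\setminus\{0\}}
    \frac{|H_t(w,u)|}{\|Ww\|_\chi}\leq\|u\|_\chi .
  \]
\end{lem}
\begin{proof}
  The upper bound follows from Lemma~\ref{lem:stokes} and the
  Cauchy--Schwarz inequality. For the lower bound, write
  $s=Ww=e^{k\psi(x)}P(\kappa(x),\bar x)$, where
  $P(y,\bar x)=w(y)e^{-k\psi_t(y,\bar x)}$ is holomorphic in $y$ and in
  $\bar x$. The conjugate of \eqref{eq:contour} states that
  $\partial_{\bar x_l}P=-k(\dbar_l\psi)P$ at $y=\kappa(x)$. Therefore
  \[
    \nabla_js=e^{k\psi}\sum_n\partial_{y_n}P\;\partial_j\kappa_n,\qquad\qquad
    \dbar_ls=e^{k\psi}\sum_n\partial_{y_n}P\;\dbar_l\kappa_n .
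  \]
  Since $\partial_j\kappa_n=\delta_{jn}+O(\epsilon)$ and
  $\dbar_l\kappa_n=O(\epsilon)$, we obtain
  $|\dbar s|\leq C\epsilon|\nabla s|$ pointwise. For small $\epsilon$,
  \eqref{eq:bochner} then gives
  $\|\dbar s\|_\chi\leq C\epsilon k^{1/2}\|s\|_\chi$, and
  \eqref{eq:hormander} gives
  \[
    \|s-\Pi s\|_\chi\leq C\epsilon\|s\|_\chi\leq\tfrac12\|s\|_\chi .
  \]
  Thus $\|\Pi Ww\|_\chi\geq\frac12\|Ww\|_\chi$. In particular
  $\Pi W:E_k\to E_k$ is injective, hence bijective. Given $u\neq0$, choose
  $w$ such that $\Pi Ww=u$. Then
  \[
    H_t(w,u)=\langle Ww,u\rangle_\chi=\|u\|_\chi^2
    \geq\tfrac12\|Ww\|_\chi\|u\|_\chi .\qedhere
  \]
\end{proof}

We can now prove the estimate on which both theorems rest.

\begin{prop}\label{prop:key}
  For all $\epsilon$-small times $t,t'$, every $\epsilon$-small weight
  $\chi$ and every $u\in E_k$,
  \[
    \|(A_t-A_{t'})u\|_\chi\leq C\|u\|_\chi .
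  \]
\end{prop}
\begin{proof}
  Since $u$ is holomorphic,
  \[
    \dbar_n(Qu)=k\Big(\dbar_ng-\sum_jX^j\partial_j\dbar_n\psi\Big)u
    +\sum_j(\dbar_nX^j)\nabla_ju .
  \]
  The first term vanishes by \eqref{eq:hamilton}. By \eqref{eq:bochner} we
  get $\|\dbar Qu\|_\chi\leq Ck^{1/2}\|u\|_\chi$, and so
  $\|Qu-\Pi Qu\|_\chi\leq C\|u\|_\chi$ by \eqref{eq:hormander}. Now
  Lemma~\ref{lem:stokes} gives
  \[
    H_t(w,A_tu-\Pi Qu)=\langle Ww,Qu-\Pi Qu\rangle_\chi
  \]
  for all $w\in E_k$. By Lemma~\ref{lem:duality},
  \[
    \|A_tu-\Pi Qu\|_\chi\leq2\|Qu-\Pi Qu\|_\chi\leq C\|u\|_\chi .
  \]
  The operator $\Pi Q$ does not depend on $t$, and the claim follows.
\end{proof}

\section{Comparison of the two curves}\label{sec:approx}

\subsection{Distance estimates}

\begin{proof}[Proof of Theorem~\ref{thr:dist}]
  Choose $t_0$ such that $t$ and $\phi(t)$ are $\epsilon$-small for
  $|t|\leq t_0$. Let $u\in E_k$ and $u_t=e^{tA_0/2}u$. By \eqref{eq:At},
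  \[
    \langle u_t,u_t\rangle_{\gamma_k(t)}=H_0(u,u),\qquad\qquad
    \frac{\dd}{\dd t}H_t(u_t,u_t)=\re H_t\big(u_t,(A_0-A_t)u_t\big).
  \]
  By Proposition~\ref{prop:key} with $\chi=\phi(t)$, the last expression
  has modulus at most $CH_t(u_t,u_t)$. Hence
  \[
    e^{-C|t|}H_0(u,u)\leq H_t(u_t,u_t)\leq e^{C|t|}H_0(u,u).
  \]
  Since $u\mapsto u_t$ is onto, this proves \eqref{eq:compare}.

  Write $\gamma_k(t)=H_t(\cdot,e^B\cdot)$, with $B$ self-adjoint for $H_t$.
  By \eqref{eq:compare} the eigenvalues of $B$ lie in $[-C|t|,C|t|]$, and
  integrating the density of Proposition~\ref{prop:tian}, or using
  Riemann--Roch, gives $\dim E_k=O(k^d)$. Therefore
  \[
    \dist_{\mathcal B_k}(c_k(t),\gamma_k(t))\leq\sqrt{\tr(B^2)}\leq C|t|k^{\frac d2}.
  \]
  Next, \eqref{eq:FS} and \eqref{eq:compare} give
  $|\FS_k(\gamma_k(t))-\FS_k(c_k(t))|\leq C|t|k^{-1}$ pointwise. By
  Proposition~\ref{prop:tian},
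  \begin{equation}\label{eq:sup}
    \sup_M|\FS_k(\gamma_k(t))-\phi(t)|\leq Ck^{-1}.
  \end{equation}
  For large $k$ the bundle $L^{\otimes k}$ is very ample, so that
  $\FS_k(\gamma_k(t))\in\mathcal H$. The affine segment joining this
  potential to $\phi(t)$ stays in $\mathcal H$. Its Mabuchi length is at
  most $(\int_M\omega_0^d)^{1/2}$ times the left-hand side of
  \eqref{eq:sup}. This proves \eqref{eq:dist}.
\end{proof}

\subsection{Kernel estimates}

Let $G$ be either $c_k(t)$ or $\gamma_k(t)$, and write
$G=H_0(\cdot,R\,\cdot)$. Given an $H_0$-orthonormal basis $(s_j)$ and a
frame near $y$, set
\[
  e_y=\sum_j\overline{s_j(y)}\,s_j,\qquad\qquad K_t(x,y)=(Re_y)(x).
\]
Then $H_0(w,e_y)=\overline{w(y)}$ for $w\in E_k$. The kernel $K_t$ is a
holomorphic section of $(L\boxtimes\overline L)^{\otimes k}$ over
$M\times\overline M$, and
\begin{equation}\label{eq:kernel}
  G(w,u)=\int_{M\times M}K_t(x,y)\,\overline{w(x)}\,u(y)\,
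  e^{-k\psi_0(x)-k\psi_0(y)}\,\omega_0^d(\dd x)\,\omega_0^d(\dd y).
\end{equation}
Theorem~\ref{thr:kernel} thus reduces to upper bounds on $K_t$. To obtain
them, we restate Lemma~\ref{lem:duality} in terms of a complex Legendre
transform. Given a small time $t$ and a small weight $\eta$, define a
weight $\eta_t$ and a norm $N_t$ on $E_k$ by
\begin{equation}\label{eq:legendre}
  \eta_t(x)=-D_t(x,y)-\eta(y)\quad\text{where }x=\kappa_{t,\eta}(y),
  \qquad
  N_t(u)=\sup_{w\in E_k\setminus\{0\}}\frac{|H_t(w,u)|}{\|w\|_\eta}.
\end{equation}

\begin{lem}\label{lem:legendre}
  There exists $\epsilon'\in(0,\epsilon]$ such that, if $t$ and $\eta$ are
  $\epsilon'$-small, then $\eta_t$ is $\epsilon$-small and
  \[
    C^{-1}\|u\|_{\eta_t}\leq N_t(u)\leq C\|u\|_{\eta_t}\qquad(u\in E_k).
  \]
\end{lem}
\begin{proof}
  Let $y=\kappa_{t,\eta}^{-1}(x)$. Since $D_t$ is symmetric,
  \eqref{eq:contour} reads $\dd_yD_t(x,y)+\dd\eta(y)=0$. Differentiating
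  \eqref{eq:legendre} therefore gives
  \begin{equation}\label{eq:envelope}
    \dd\eta_t(x)=-\dd_xD_t(x,y).
  \end{equation}
  The map $x\mapsto y$ is $O(\epsilon')$-close to the identity in $C^3$,
  and $D_0$ and $\dd_xD_0$ vanish on the diagonal. By \eqref{eq:legendre}
  and \eqref{eq:envelope}, $\|\eta_t\|_{C^4}\leq C\epsilon'\leq\epsilon$ if
  $\epsilon'$ is small enough.

  Equation \eqref{eq:envelope} also says that $y=\kappa_{t,\eta_t}(x)$.
  With $W=W_{t,\eta_t}$, we deduce from \eqref{eq:WQ} that
  \[
    |Ww(x)|^2e^{-k(\psi_0+\eta_t)(x)}
    =|w(y)|^2e^{k(\eta_t(x)+D_t(x,y)-\psi_0(y))}
    =|w(y)|^2e^{-k(\psi_0+\eta)(y)} .
  \]
  The Jacobian of $x\mapsto y$ is bounded above and below, so
  $\|Ww\|_{\eta_t}$ and $\|w\|_\eta$ are uniformly comparable. It remains
  to apply Lemma~\ref{lem:duality} with $\chi=\eta_t$.
\end{proof}

\begin{prop}\label{prop:pointwise}
  If $t$ and $\eta$ are $\epsilon'$-small, then both kernels satisfy
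  \[
    |K_t(x,y)|^2\leq Ck^{2d}
    \exp\big(k(\psi_0+\eta_{-t})(x)+k(\psi_0+\eta)(y)\big)
    \qquad(x,y\in M).
  \]
\end{prop}
\begin{proof}
  For $\tau$ between $0$ and $t$, set $r(\tau)=0$ if $G=\gamma_k(t)$, and
  $r(\tau)=t-\tau$ if $G=c_k(t)$. Let $u_\tau\in E_k$ solve
  \[
    \partial_\tau u_\tau=-A_{r(\tau)}u_\tau,\qquad u_0=e_y .
  \]
  Then $u_t=Re_y$. In the first case this holds because $R=e^{-tA_0}$. In
  the second case, \eqref{eq:At} shows that $H_{t-\tau}(w,u_\tau)$ is
  independent of $\tau$, so that $H_0(w,u_t)=H_t(w,e_y)$ for all $w$.

  In both cases, \eqref{eq:At} gives
  \[
    \partial_\tau\big[H_{-\tau}(w,u_\tau)\big]
    =H_{-\tau}\big(w,(A_{-\tau}-A_{r(\tau)})u_\tau\big).
  \]
  By Lemma~\ref{lem:legendre} and Proposition~\ref{prop:key} with
  $\chi=\eta_{-\tau}$, the right-hand side has modulus at most
  $C\|w\|_\eta N_{-\tau}(u_\tau)$. Integrating, and taking the supremum
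  over $w$,
  \[
    N_{-\tau}(u_\tau)\leq N_0(e_y)
    +C\Big|\int_0^\tau N_{-\tau'}(u_{\tau'})\,\dd\tau'\Big| .
  \]
  Gr\"onwall's lemma yields $N_{-t}(Re_y)\leq CN_0(e_y)$. We conclude by
  using \eqref{eq:submean} twice, the second time together with
  Lemma~\ref{lem:legendre}:
  \begin{align*}
    N_0(e_y)^2&=\sup_{w\neq0}\frac{|w(y)|^2}{\|w\|_\eta^2}
    \leq Ck^de^{k(\psi_0+\eta)(y)},\\
    |(Re_y)(x)|^2&\leq Ck^de^{k(\psi_0+\eta_{-t})(x)}N_{-t}(Re_y)^2 .\qedhere
  \end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:kernel}]
  Let $V=\{(x,y):\dist(x,y)<\delta\}$, with $\delta<\rho$. We apply
  Proposition~\ref{prop:pointwise} with a weight $\eta$ depending on
  $(t,x,y)$.

  Suppose first that $(x,y)\in V$. The covector $\xi=-\dd_yD_{-t}(x,y)$ has
  norm $O(\delta+t_0)$. Multiplying a linear function in a chart by a
  cutoff, we find a weight $\eta$ with $\dd\eta(y)=\xi$ and
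  $\|\eta\|_{C^4}\leq C(\delta+t_0)$. We fix $\delta$, and take $t_0$
  small, so that $t$ and $\eta$ are $\epsilon'$-small. By
  \eqref{eq:contour} we have $\kappa_{-t,\eta}(y)=x$, and hence
  $\eta_{-t}(x)+\eta(y)=-D_{-t}(x,y)$. Proposition~\ref{prop:pointwise}
  becomes
  \[
    |K_t(x,y)|\leq Ck^de^{k\re\psi_{-t}(x,\bar y)}=Ck^d|\Phi(t,x,y)|^k .
  \]
  Thus $k^{-d}K_t\,\Phi(t)^{-k}$ is a uniformly bounded holomorphic
  function on $V$. We call it $a_k(t)$ when $G=c_k(t)$, and $b_k(t)$ when
  $G=\gamma_k(t)$. The part of the integral \eqref{eq:kernel} over $V$ is
  then exactly $I_{k,t}(a_k(t))(w,u)$ or $I_{k,t}(b_k(t))(w,u)$.

  Suppose now that $(x,y)\notin V$. There is a constant $c_0>0$, depending
  only on $\delta$ and $\epsilon'$, and an $\frac{\epsilon'}2$-small weight
  $\theta$ which equals $c_0$ near $x$ and vanishes at $y$. Take
  $\eta=\phi(-t)+\theta$, which is $\epsilon'$-small if $t_0$ is small. By
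  \eqref{eq:contour} we have $\kappa_{-t,\eta}(x)=x$. Since
  $D_{-t}(x,x)=-2\phi(-t)(x)$,
  \[
    \eta_{-t}(x)+\eta(y)=\phi(-t)(x)+\phi(-t)(y)-c_0\leq C|t|-c_0 .
  \]
  By Proposition~\ref{prop:pointwise} and the Cauchy--Schwarz inequality,
  the part of \eqref{eq:kernel} over the complement of $V$ has modulus at
  most
  \[
    Ck^de^{k(C|t|-c_0)/2}\|w\|_{c_k(0)}\|u\|_{c_k(0)} .
  \]
  Finally, $\|\cdot\|_{c_k(0)}\leq Ce^{Ck|t|}\|\cdot\|_{c_k(t)}$. After
  decreasing $t_0$ once more, the theorem follows for $k\geq k_0$, with
  $c=c_0/4$. For the finitely many $k<k_0$ we define $a_k$ and $b_k$ in the
  same way and increase the constants.
\end{proof}

\begin{rem}
  The convergence of the potentials also holds with all derivatives. If
  $(s_j)$ is an $H_0$-orthonormal basis of eigenvectors of $A_0$, then
  $(e^{tA_0/2}s_j)$ is orthonormal for $\gamma_k(t)$, and
  $\sum_j|e^{tA_0/2}s_j(x)|^2$ is the kernel of $\gamma_k(-t)$ at $(x,x)$.
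  Therefore
  \[
    \FS_k(\gamma_k(t))(x)=\phi(t)(x)+k^{-1}\log b_k(-t)(x,x).
  \]
  By \eqref{eq:sup}, $b_k(-t)$ is bounded below on the diagonal for large
  $k$. It is holomorphic and bounded on $V$, so Cauchy's estimates give
  $\|\FS_k(\gamma_k(t))-\phi(t)\|_{C^n}\leq C_nk^{-1}$ for every $n$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ber} B.~Berndtsson. Positivity of direct image bundles and
  convexity on the space of K\"ahler metrics. \emph{J. Differential Geom.}
  81 (2009). arXiv:math/0608385.

\bibitem{BCKR} B.~Berndtsson, D.~Cordero-Erausquin, B.~Klartag and
  Y.~A. Rubinstein. Complex Legendre duality. \emph{Amer. J. Math.} 142
  (2020). arXiv:1608.05541.

\bibitem{Cal} E.~Calabi. Isometric imbedding of complex manifolds.
  \emph{Ann. of Math.} 58 (1953).

\bibitem{CS} X.~Chen and S.~Sun. Space of K\"ahler metrics (V): K\"ahler
  quantization. In \emph{Metric and Differential Geometry}, Birkh\"auser,
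  2012.

\bibitem{Del} A.~Deleporte. Toeplitz operators with analytic symbols.
  \emph{J. Geom. Anal.} 31 (2021). arXiv:1812.07202.

\bibitem{DLF} A.~Deleporte and Y.~Le~Floch. Regular Bohr--Sommerfeld rules
  for non-self-adjoint Berezin--Toeplitz operators and complex Lagrangian
  states. arXiv:2504.00965.

\bibitem{DZ} A.~Deleporte and S.~Zelditch. Real-analytic geodesics in the
  Mabuchi space of K\"ahler metrics and quantization. arXiv:2210.00763.

\bibitem{Dem} J.-P. Demailly. \emph{Complex Analytic and Differential
    Geometry}. Online book, 2012.

\bibitem{Don} S.~K. Donaldson. Symmetric spaces, K\"ahler geometry and
  Hamiltonian dynamics. In \emph{Northern California Symplectic Geometry
    Seminar}, Amer. Math. Soc., 1999.

\bibitem{Lem} L.~Lempert. Symmetries and other transformations of the
  complex Monge--Amp\`ere equation. \emph{Duke Math. J.} 52 (1985).

\bibitem{MM} X.~Ma and G.~Marinescu. \emph{Holomorphic Morse Inequalities
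    and Bergman Kernels}. Progress in Mathematics 254, Birkh\"auser, 2007.

\bibitem{Mab} T.~Mabuchi. Some symplectic geometry on compact K\"ahler
  manifolds I. \emph{Osaka J. Math.} 24 (1987).

\bibitem{MS} A.~Melin and J.~Sj\"ostrand. Determinants of
  pseudodifferential operators and complex deformations of phase space.
  \emph{Methods Appl. Anal.} 9 (2002).

\bibitem{PS} D.~H. Phong and J.~Sturm. The Monge--Amp\`ere operator and
  geodesics in the space of K\"ahler potentials. \emph{Invent. Math.} 166
  (2006).

\bibitem{RSV} O.~Rouby, J.~Sj\"ostrand and S.~V\~u~Ng\d{o}c. Analytic
  Bergman operators in the semiclassical limit. \emph{Duke Math. J.} 169
  (2020). arXiv:1808.00199.

\bibitem{RZ} Y.~A. Rubinstein and S.~Zelditch. The Cauchy problem for the
  homogeneous Monge--Amp\`ere equation, I. Toeplitz quantization.
  \emph{J. Differential Geom.} 90 (2012). arXiv:1008.3577.

\bibitem{Sem} S.~Semmes. Complex Monge--Amp\`ere and symplectic manifolds.
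  \emph{Amer. J. Math.} 114 (1992).

\bibitem{Sjo} J.~Sj\"ostrand. Singularit\'es analytiques microlocales.
  \emph{Ast\'erisque} 95 (1982).

\bibitem{Tian} G.~Tian. On a set of polarized K\"ahler metrics on algebraic
  manifolds. \emph{J. Differential Geom.} 32 (1990).

\bibitem{Tuy} G.~M. Tuynman. Quantization: towards a comparison between
  methods. \emph{J. Math. Phys.} 28 (1987).

\bibitem{Zel} S.~Zelditch. Szeg\H{o} kernels and a theorem of Tian.
  \emph{Internat. Math. Res. Notices} (1998).

\end{thebibliography}
\end{document}
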